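\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Glim}{\Gamma-\lim}
\DeclareMathOperator*{\Glimsup}{\Gamma-\limsup}
\DeclareMathOperator{\id}{id}
\def\Ck{{\rm C}_\kappa}
\def\BUC{{\rm BUC}}
\def\AG{A_\Gamma}
\def\LS{\mathcal{L}_S^+}
\def\GS{\mathcal{G}_S}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\p{\mathcal{P}}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}

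\begin{document}

\title{A Hille--Yosida theorem for convex monotone semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical generator $A$ of a strongly continuous convex
monotone semigroup is always densely defined, that the equation
$u-\lambda Au=f$ can be solved in its domain for small $\lambda$, and that
the semigroup is given by the exponential formula. Hence, $A$ determines the
semigroup although its domain need not be invariant. This strengthens the
uniqueness theorem of Blessing, Denk, Kupper and Nendel, which compares
$\Gamma$-generators on an invariant set and only reaches initial values in
the domain of the generator. We also characterize the operators that occur
as generators and show that the $\Gamma$-generator exists on the whole upper
Lipschitz set. No contractivity is assumed. The results hold on weighted
spaces of continuous functions with the mixed topology and, apart from those
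on $\Gamma$-convergence, on arbitrary Banach lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about recovering a strongly continuous convex monotone
semigroup $(S(t))_{t\geq 0}$ from its generator
$Af:=\lim_{h\downarrow 0}\frac{S(h)f-f}{h}$. For linear semigroups, the
Hille--Yosida theory solves this problem completely: the domain $D(A)$ is
dense, the resolvent exists, its powers converge to the semigroup, and bounds
on these powers characterize the generators, see Engel and Nagel~\cite{EN}
and, for weaker topologies, K\"uhnemund~\cite{Kuehnemund}. In the nonlinear
case, Crandall and Liggett~\cite{CL} construct a contraction semigroup from
any m-dissipative operator. The way back from the semigroup to the operator
was found by K\=omura~\cite{Komura} in Hilbert spaces and by
Baillon~\cite{Baillon} and Reich~\cite{Reich} in reflexive spaces with a
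sufficiently smooth norm. On spaces of continuous functions, the generator of
a nonlinear contraction semigroup need not be densely defined,
see~\cite[Section~4]{CL}. In optimal control and large deviations, the
resolvent equation is usually read in the viscosity sense and solved by an
explicit discounted control problem, see Feng and Kurtz~\cite{FK} and
Kraaij~\cite{Kraaij}.

The abstract theory of convex semigroups has been developed without
resolvents. On Banach lattices with order continuous norm, Denk, Kupper and
Nendel~\cite{DKN21} prove that the generator determines the semigroup provided
that it is densely defined. At the end of~\cite[Section~3]{DKN21}, they leave
open whether this is always the case and suggest envelopes of linear
semigroups as likely counterexamples. On spaces of continuous functions, there
is the additional obstacle that $D(A)$ is not invariant, see~\cite{DKN23}, and
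the known uniqueness results use extensions of~$A$. The closest result to ours
is due to Blessing, Denk, Kupper and Nendel~\cite{BDKN}, who define the upper
$\Gamma$-generator $\AG^+$ on the upper Lipschitz set $\LS$. From a comparison
principle for $\Gamma$-supersolutions, they derive the following
statement~\cite[Theorem~3.7]{BDKN}. Let $(T(t))_{t\geq 0}$ be a second
semigroup with generator $B$, upper $\Gamma$-generator $B_\Gamma^+$ and
Lipschitz set $\mathcal{L}_T$. If $\AG^+\leq B_\Gamma^+$ on a $T$-invariant set
$\D\subset\mathcal{L}_T\cap\LS$, then $S(t)f\leq T(t)f$ for all
$f\in\D\cap D(B)$. To reach all initial values, one has to know that
$\D\cap D(B)$ is dense. Under further conditions, in particular on the
behaviour under translations, it suffices to compare the generators on smooth
functions, see~\cite[Section~4]{BDKN} and~\cite{BK}, and the stability theory
in~\cite{BKN} rests on this fact. Without such conditions, the values on
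smooth functions may belong to many semigroups. For sublinear local operators,
these have recently been described by Park, Criens and Park~\cite{PCP}.

Our first main result is that the generator of every strongly continuous
convex monotone semigroup has a resolvent, i.e., for every $f$ and small
$\lambda>0$, the equation $u-\lambda Au=f$ has a locally unique solution
$R(\lambda)f\in D(A)$, see Theorem~\ref{thm:res}. We then show that $D(A)$ is
dense and
\[ S(t)f=\lim_{n\to\infty}R\big(\tfrac{t}{n}\big)^n f
   \quad\mbox{for all } t>0 \mbox{ and all } f, \]
see Theorem~\ref{thm:exp}. This leads to a necessary and sufficient comparison
criterion, see Theorem~\ref{thm:comp}. In the setting of~\cite{BDKN}, it reads
\[ S(t)f\leq T(t)f \mbox{ for all } t \mbox{ and } f
   \quad\Longleftrightarrow\quad
   D(B)\subset\LS \mbox{ and } \AG^+\leq B \mbox{ on } D(B). \]
In particular, $B\subset A$ implies $S=T$. Thus, uniqueness requires neither
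an extension of the generator, nor an invariant set, nor a density assumption.
Since the proofs work on every Banach lattice, they also answer the question
from~\cite{DKN21} for monotone semigroups that are bounded on balls locally
uniformly in time. As in the Hilbert space theory, we obtain $R(\lambda)$ from
the resolvents of the difference quotients of the semigroup. The new step is
Lemma~\ref{lem:key}, where convexity and order replace the geometry of the
norm and give a summable bound between the step sizes $h$ and~$2h$.

Second, we show that the $\Gamma$-limit superior defining $\AG^+f$ is always a
$\Gamma$-limit and that it can be approximated by values of $A$, see
Theorem~\ref{thm:gamma}. In~\cite[Section~4]{BDKN}, statements of this kind
need additional hypotheses. Third, Theorem~\ref{thm:HY} characterizes
generators by properties of their resolvents. It does not follow
from~\cite{CL}, since the operators need not be quasi-dissipative.

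The examples in Section~\ref{sec:ex} show that our results do not yield
classical solutions of partial differential equations, that the resolvent is
in general only locally defined and that convexity cannot be dropped.

\section{Setup and notation}

Let $E\neq\{0\}$ be a real Banach lattice and
$E_r:=\{f\in E\colon\|f\|\leq r\}$. We fix a family $\p$ of seminorms such that
$p(f)\leq p(g)$ for $|f|\leq|g|$ and $\|f\|=\sup_{p\in\p}p(f)$. We write
$f_n\to f$ if
\[ \sup_{n\in\N}\|f_n\|<\infty \quad\mbox{and}\quad
   p(f_n-f)\to 0 \quad\mbox{for all } p\in\p, \]
and assume that every norm bounded sequence that is Cauchy for each $p\in\p$
converges. Limits, continuity and density in $E$ always refer to this notion
of sequential convergence. The balls $E_r$ and the positive cone are closed.

\begin{example} \label{ex:spaces}
There are two cases of interest.
\begin{enumerate}
\item Let $X$ be a complete separable metric space and
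 $\kappa\colon X\to(0,\infty)$ be bounded and continuous. Let $E:=\Ck$ consist
 of all continuous $f\colon X\to\R$ with $\|f\|:=\sup_X|f|\kappa<\infty$, and
 let $\p$ consist of the seminorms $\sup_K|f|\kappa$ for compact $K\subset X$.
 Then, $f_n\to f$ is convergence in the mixed topology. This is the setting
 of~\cite{BDKN}.
\item Let $E$ be any Banach lattice, e.g., $L^p$ or $\BUC$, and
 $\p:=\{\|\cdot\|\}$.
\end{enumerate}
\end{example}

Denote by $\M$ the set of all linear functionals $\ell$ for which there is
$p\in\p$ with $\ell(f)\leq p(f^+)$ for all $f\in E$. They are positive and
continuous, and serve as a substitute for point evaluations, because the
Hahn--Banach theorem gives
\begin{equation} \label{eq:HB}
 \|f^+\|=\sup_{\ell\in\M}\ell(f) \quad\mbox{for all } f\in E.
\end{equation}
A continuous function from a compact interval to $E$ is norm bounded and
uniformly continuous for each $p\in\p$. Its integral is the limit of its
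Riemann sums.

Convexity and monotonicity of operators refer to the order of $E$. If $\Phi$ is
convex, then $h\mapsto(\Phi(f+hg)-\Phi f)/h$ is non-decreasing on
$\R\setminus\{0\}$. In particular,
\begin{equation} \label{eq:conv}
 \Phi f-\Phi(f-g)\leq\frac{\Phi(f+hg)-\Phi f}{h}\leq\Phi(f+g)-\Phi f
 \quad\mbox{for } 0<|h|\leq 1.
\end{equation}
If also $\Phi 0=0$, then $-\Phi(-f)\leq\Phi f$, and therefore
\begin{equation} \label{eq:two}
 \Phi f\leq g_1 \mbox{ and } \Phi(-f)\leq g_2
 \quad\mbox{imply}\quad |\Phi f|\leq|g_1|+|g_2|.
\end{equation}
Two further consequences of convexity are proved in Appendix~\ref{app}.

\subsection{Semigroups and generators}

\begin{definition} \label{def:S}
A family $S=(S(t))_{t\geq 0}$ of operators $E\to E$ is a (strongly continuous)
convex monotone semigroup if it has the following properties:
\begin{enumerate}[label=(S\arabic*)]
\item \label{S1} $S(t)$ is convex and monotone with $S(t)0=0$ for all $t\geq 0$.
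\item \label{S2} $S(0)=\id$ and $S(s+t)=S(s)S(t)$ for all $s,t\geq 0$.
\item \label{S3} $\beta(r,a):=\sup\{\|S(t)f\|\colon t\in[0,a],\,f\in E_r\}<\infty$
 for all $r,a\geq 0$.
\item \label{S4} $S(t_n)f_n\to S(t)f$ whenever $t_n\to t$ and $f_n\to f$.
\end{enumerate}
\end{definition}

Note that $\beta(r,a)\geq r$. By~\ref{S4} and the compactness of $[0,a]$,
\begin{equation} \label{eq:equi}
 \sup_{t\in[0,a]}p(S(t)f_n)\to 0
 \quad\mbox{for all } a\geq 0,\ p\in\p \mbox{ and } f_n\to 0.
\end{equation}
Let $A_hf:=(S(h)f-f)/h$. The generator is given by
$Af:=\lim_{h\downarrow 0}A_hf$ on the set $D(A)$ where this limit exists.
One-sided bounds are recorded in the set
\[ \GS:=\big\{(f,g)\in E\times E\colon (A_hf-g)^+\to 0
   \mbox{ as } h\downarrow 0\big\}, \]
which contains the graph of $A$.

Let $A\colon D(A)\subset E\to E$ be any operator, $\lambda>0$ and $f\in E$. If
some ball $E_\rho$ contains exactly one solution $u\in D(A)$ of
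\begin{equation} \label{eq:res}
 u-\lambda Au=f,
\end{equation}
we write $R(\lambda)f:=u$ and call $R(\lambda)$ the resolvent of $A$. This does
not depend on $\rho$, since $u$ is the solution of smallest norm.

\subsection{The upper Lipschitz set and the $\Gamma$-generator}

Let $E=\Ck$. We recall some notions from~\cite{BDKN}. A sequence
$(g_n)_{n\in\N}\subset\Ck$ is bounded above if $\sup_n\|g_n^+\|<\infty$. In this
case, let
\[ \Big(\Glimsup_{n\to\infty}g_n\Big)(x)
   :=\sup\Big\{\limsup_{n\to\infty}g_n(x_n)\colon x_n\to x\Big\}
   \in[-\infty,\infty). \]
This function is the $\Gamma$-limit if its value at each $x$ equals
$\lim_n g_n(x_n)$ for some $x_n\to x$. The following facts are contained
in~\cite[Section~2 and Lemma~A.2]{BDKN}.
\begin{enumerate}[label=(G\arabic*)]
\item \label{G1} For $g\in\Ck$, we have $\Glimsup_n g_n\leq g$ if and only if
 $(g_n-g)^+\to 0$.
\item \label{G2} $\Glimsup_n g_n$ is the pointwise limit of a decreasing
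 sequence in $\Ck$.
\item \label{G3} If all subsequences have the same $\Gamma$-limit superior,
 then it is the $\Gamma$-limit.
\end{enumerate}
The upper Lipschitz set is
$\LS:=\{f\colon\limsup_{h\downarrow 0}\|(A_hf)^+\|<\infty\}$. For $f\in\LS$, the
function $\AG^+f$ is the supremum of $\Glimsup_n A_{h_n}f$ over all positive
sequences $h_n\to 0$. If it is the $\Gamma$-limit along every such sequence, one
writes $f\in D(\AG)$ and $\AG f:=\AG^+f$. By~\ref{G1},
\begin{equation} \label{eq:GS}
 (f,g)\in\GS \quad\mbox{if and only if}\quad f\in\LS \mbox{ and } \AG^+f\leq g.
\end{equation}

\begin{remark} \label{rem:def}
On $\Ck$, Definition~\ref{def:S} describes exactly the strongly continuous
convex monotone semigroups of~\cite[Definition~3.1]{BDKN},
by~\cite[Lemma~3.2]{BDKN} and Dini's theorem. That definition also admits
semigroups which are merely $\Gamma$-upper semicontinuous in time. These are
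covered as well: \ref{G1} gives $(S(h)f-f)^+\to 0$ for all $f$, and
then~\eqref{eq:two} for $\Phi=S(h)-\id$ gives $S(h)f\to f$. In
Example~\ref{ex:spaces}(ii), our definition covers the convex monotone
$C_0$-semigroups of~\cite{DKN21} that fix zero and satisfy~\ref{S3}. Both
conditions are automatic in the sublinear case, see~\cite[Section~2]{DKN21}.
\end{remark}

\section{Existence of the resolvent}

In this section, $S$ is a convex monotone semigroup with generator $A$.

\subsection{The discrete resolvent equation}

Let $h_n:=2^{-n}$ and $H:=\{h_n\colon n\in\N\}$. We fix $r>0$, choose
$\rho,\lambda_0>0$ with
\begin{equation} \label{eq:rho}
 \rho=4\beta(r,2) \quad\mbox{and}\quad 4e^{-1/\lambda_0}\beta(9\rho,2)\leq\rho,
\end{equation}
and fix $\lambda\in(0,\lambda_0]$. For $h\in H$ and $f,w\in E$, we define
\[ \Phi_{h,f}w:=\theta S(h)w+(1-\theta)f,
   \quad\mbox{where } \theta:=e^{-h/\lambda}. \]
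The numbers $\lambda(h):=\theta h/(1-\theta)$ converge to $\lambda$ as
$h\downarrow 0$ and satisfy
\begin{equation} \label{eq:fix}
 \Phi_{h,f}w-w=(1-\theta)\big(f-w+\lambda(h)A_hw\big).
\end{equation}
Hence, fixed points of $\Phi_{h,f}$ solve a discrete version of
equation~\eqref{eq:res}.

\begin{lemma} \label{lem:discrete}
For every $h\in H$ and $f\in E_r$, the operator $\Phi_{h,f}$ has exactly one
fixed point $R_hf$ in $E_\rho$. In addition, the following statements hold:
\begin{enumerate}
\item $R_h\colon E_r\to E_\rho$ is convex and monotone with $R_h0=0$.
\item Let $w\in E_\rho$. Then, $w\leq\Phi_{h,f}w$ implies $w\leq R_hf$, and
 $w\geq\Phi_{h,f}w$ implies $w\geq R_hf$.
\item Let $f_n\in E_r$, $g_n\in E$ and $w_n\in E_\rho$ with $f_n-g_n\to 0$. If
 $w_n\geq\Phi_{h_n,g_n}w_n$ for all~$n$, then $(R_{h_n}f_n-w_n)^+\to 0$. If
 $w_n=\Phi_{h_n,g_n}w_n$ for all $n$, then $R_{h_n}f_n-w_n\to 0$.
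\end{enumerate}
\end{lemma}
\begin{proof}
First, we estimate the iterates. For $k\in\N$, the mapping
$(w,f)\mapsto\Phi_{h,f}^kw$ is convex and monotone on $E\times E$ and vanishes
at the origin. Moreover,
\begin{equation} \label{eq:iter}
 \Phi_{h,f}^kw\leq\theta^kS(kh)w+(1-\theta)\sum_{j=0}^{k-1}\theta^jS(jh)f.
\end{equation}
This follows by induction, since the right-hand side is a convex combination
and $S(h)$ is convex and monotone. By~\eqref{eq:two}, we obtain
\begin{equation} \label{eq:iter2}
 \|\Phi_{h,f}^kw\|\leq 2e^{-1/\lambda}\beta(\|w\|,2)+2\beta(\|f\|,2)
 \quad\mbox{if } 1\leq kh\leq 2.
\end{equation}
For $w\in E_{9\rho}$ and $f\in E_r$, the right-hand side is at most $\rho$.

Second, let $\Psi_{h,f}:=\Phi_{h,f}^{1/h}$. For $f\in E_r$, this operator maps
$E_{9\rho}$ into $E_\rho$. By Lemma~\ref{lem:lip} with $d=8\rho$, it is
$\frac12$-Lipschitz on $E_\rho$. Hence, it has exactly one fixed point
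$u=:R_hf$ in $E_\rho$, and
\begin{equation} \label{eq:banach}
 \|\Psi_{h,f}^mw-R_hf\|\leq 2^{1-m}\rho
 \quad\mbox{for all } w\in E_\rho \mbox{ and } m\in\N.
\end{equation}
The element $\Phi_{h,f}u=\Phi_{h,f}^{1+1/h}u$ lies in $E_\rho$
by~\eqref{eq:iter2} and is also fixed by $\Psi_{h,f}$. Thus, $\Phi_{h,f}u=u$.
Uniqueness holds because fixed points of $\Phi_{h,f}$ are fixed by
$\Psi_{h,f}$. Part~(i) follows from~\eqref{eq:banach} with $w=0$. If
$w\leq\Phi_{h,f}w$, then $w\leq\Psi_{h,f}^mw$ for all $m$ by monotonicity, and
likewise for the reverse inequality. This proves~(ii).

Third, by~\eqref{eq:iter}, \eqref{eq:iter2}, \eqref{eq:two}
and~\eqref{eq:equi}, the mappings $(w,f)\mapsto\Psi_{h_n,f}w$ form a stable
sequence in the sense of Appendix~\ref{app}. In the situation of~(iii),
Lemma~\ref{lem:stable}(i) and induction over $m$ yield
\[ \Psi_{h_n,f_n}^mw_n-\Psi_{h_n,g_n}^mw_n\to 0
   \quad\mbox{as } n\to\infty \mbox{ for all } m\in\N. \]
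If $w_n\geq\Phi_{h_n,g_n}w_n$, then $w_n\geq\Psi_{h_n,g_n}^mw_n$,
and~\eqref{eq:banach} implies
\[ \limsup_{n\to\infty}p\big((R_{h_n}f_n-w_n)^+\big)\leq 2^{1-m}\rho
   \quad\mbox{for all } m\in\N \mbox{ and } p\in\p. \]
In the case of equality, the same holds without the positive part.
\end{proof}

The next estimate is the core of the argument. A one-sided bound on $S(h)f-f$
yields a two-sided bound for the discrete resolvents.

\begin{lemma} \label{lem:key}
Let $f\in E_{r/4}$ and $c\geq 0$ with $\|(S(h)f-f)^+\|\leq ch$ for all
$h\in H$. Then, there is $C\geq 0$ such that $\|R_hf-R_{2h}f\|\leq Ch$ for all
sufficiently small $h\in H$. In particular, $(R_{h_n}f)_{n\in\N}$ converges in
norm.
\end{lemma}
\begin{proof}
Let $\theta:=e^{-h/\lambda}$ and $u:=R_hf$. We define
\[ y:=(S(h)f-f)^+ \quad\mbox{and}\quad
   z:=\frac{S(h)(u+(1-\theta)y)-S(h)u}{1-\theta}\geq 0. \]
By Lemma~\ref{lem:lip}, the operators $S(h)$ with $h\leq 1$ have a common
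Lipschitz constant $L$ on $E_{\rho+c}$. Hence, $\|y\|\leq ch$ and
$\|z\|\leq Lch$. We take $h$ so small that $2h\in H$ and $f+y,f-z\in E_{r/3}$.
Note that $\Phi_{2h,g}w=\theta^2S(2h)w+(1-\theta^2)g$.

First, inequality~\eqref{eq:iter} with $k=2$ gives
\[ u=\Phi_{h,f}^2u\leq\theta^2S(2h)u+(1-\theta)f+(1-\theta)\theta(f+y)
   \leq\Phi_{2h,f+y}u. \]
By Lemma~\ref{lem:discrete}(ii), we have $u\leq R_{2h}(f+y)$.

Second, let $w:=\theta u+(1-\theta)f\in E_\rho$. Convexity and the identity
$\theta S(h)u=u-(1-\theta)f$ imply
\[ S(h)w\leq\theta S(h)u+(1-\theta)(f+y)=u+(1-\theta)y, \]
and monotonicity then yields $S(2h)w\leq S(h)u+(1-\theta)z$. Since
$\theta^2(1-\theta)\leq 1-\theta^2$,
\[ \Phi_{2h,f-z}w\leq\theta^2S(h)u+(1-\theta^2)f
   =\theta\big(u-(1-\theta)f\big)+(1-\theta^2)f=w. \]
By Lemma~\ref{lem:discrete}(ii), we have $R_{2h}(f-z)\leq w$. Altogether,
\[ R_{2h}(f-z)+(1-\theta)(u-f)\leq u\leq R_{2h}(f+y). \]
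Here, $\|(1-\theta)(u-f)\|\leq 2\rho h/\lambda$, and $R_{2h}$ is Lipschitz on
$E_{r/3}$ with constant $6\rho/r$ by Lemma~\ref{lem:lip}. The claim follows.
\end{proof}

\subsection{Passage to the limit}

The following closedness property is a variant of~\cite[Theorem~4.2]{BDKN}
and~\cite[Theorem~2.5(i)]{BKN}, and its proof uses the same telescoping idea.

\begin{lemma} \label{lem:closed}
Let $s_n\in(0,1]$ with $s_n\to 0$, $f_n\to f$ and $g_n\to g$. If
$A_{s_n}f_n\leq g_n$ for all $n$, then $(f,g)\in\GS$. If $A_{s_n}f_n=g_n$ for
all $n$, then $f\in D(A)$ and $Af=g$.
\end{lemma}
\begin{proof}
Let $t>0$ and $k_n:=\lfloor t/s_n\rfloor$. Monotonicity and~\eqref{eq:conv}
imply
\begin{align*}
 S(k_ns_n)f_n-f_n
 &\leq\sum_{j=0}^{k_n-1}\big(S(js_n)(f_n+s_ng_n)-S(js_n)f_n\big) \\
 &\leq s_n\sum_{j=0}^{k_n-1}\big(S(js_n)(f_n+g_n)-S(js_n)f_n\big).
\end{align*}
We apply $\ell\in\M$ and use~\ref{S3}, \ref{S4} and dominated convergence. In
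view of~\eqref{eq:HB}, this gives the second inequality in
\begin{equation} \label{eq:sandwich}
 \int_0^t\big(S(s)f-S(s)(f-g)\big)\,\d s\leq S(t)f-f
 \leq\int_0^t\big(S(s)(f+g)-S(s)f\big)\,\d s.
\end{equation}
If $A_{s_n}f_n=g_n$, the first step of the computation is an equality, and the
lower bound in~\eqref{eq:conv} gives the first inequality as well. Both
integrands converge to $g$ as $s\downarrow 0$. It remains to divide by $t$ and
let $t\downarrow 0$.
\end{proof}

\begin{theorem} \label{thm:res}
For every $r_0>0$, there exist $\rho\geq r_0$ and $\lambda_0>0$ such that the
following statements hold for all $\lambda\in(0,\lambda_0]$:
\begin{enumerate}
\item For every $f\in E_{r_0}$, the equation $u-\lambda Au=f$ has exactly one
 solution $u=R(\lambda)f$ in $D(A)\cap E_\rho$.
\item $R(\lambda)\colon E_{r_0}\to E_\rho$ is convex and monotone with
 $R(\lambda)0=0$.
\item If $f\in E_{r_0}$ and $v\in E_\rho$ satisfy
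 $(v,\frac{v-f}{\lambda})\in\GS$, then $R(\lambda)f\leq v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r:=4\beta(r_0,1)$, choose $\rho$ and $\lambda_0$ as in~\eqref{eq:rho}, and
fix $\lambda\in(0,\lambda_0]$ and $f\in E_{r_0}$.

First, we show that $(R_{h_n}f)_{n\in\N}$ converges. As in the linear theory,
we consider the averages
$f^\epsilon:=\frac{1}{\epsilon}\int_0^\epsilon S(s)f\,\d s\in E_{r/4}$ for
$\epsilon\in(0,1]$. They converge to $f$ as $\epsilon\downarrow 0$. Applying
the convexity of $S(h)$ to Riemann sums and using~\ref{S4}, we get
\[ S(h)f^\epsilon-f^\epsilon
   \leq\frac{1}{\epsilon}\int_0^\epsilon\big(S(s+h)f-S(s)f\big)\,\d s
   =\frac{1}{\epsilon}\int_0^h\big(S(s+\epsilon)f-S(s)f\big)\,\d s. \]
Hence, Lemma~\ref{lem:key} applies to $f^\epsilon$ with
$c:=2\beta(r_0,2)/\epsilon$, and $(R_{h_n}f^\epsilon)_{n\in\N}$ converges. By
Lemma~\ref{lem:discrete}(iii) with $w_n:=R_{h_n}g_n$, we have
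$R_{h_n}f_n-R_{h_n}g_n\to 0$ for all sequences in $E_r$ with $f_n-g_n\to 0$.
Thus, Lemma~\ref{lem:stable}(ii) shows that $u:=\lim_nR_{h_n}f\in E_\rho$
exists.

Second, equation~\eqref{eq:fix} yields
\[ A_{h_n}R_{h_n}f=\frac{R_{h_n}f-f}{\lambda(h_n)}\to\frac{u-f}{\lambda}. \]
By Lemma~\ref{lem:closed}, we have $u\in D(A)$ and $u-\lambda Au=f$. Let
$v\in D(A)\cap E_\rho$ be another solution. Then,
$g_n:=v-\lambda(h_n)A_{h_n}v\to f$ and $v=\Phi_{h_n,g_n}v$, so that
Lemma~\ref{lem:discrete}(iii) gives $v=u$. This proves~(i), and~(ii) follows
from Lemma~\ref{lem:discrete}(i).

Third, for $v$ as in~(iii), let $g_n:=f\wedge(v-\lambda(h_n)A_{h_n}v)$. Then,
\[ 0\leq f-g_n\leq\lambda(h_n)\Big(A_{h_n}v-\frac{v-f}{\lambda}\Big)^+
   +\Big|\frac{\lambda(h_n)}{\lambda}-1\Big|\,|v-f|\to 0 \]
and $v\geq\Phi_{h_n,g_n}v$ by~\eqref{eq:fix}. Lemma~\ref{lem:discrete}(iii)
implies $u\leq v$.
\end{proof}

\begin{corollary} \label{cor:mdiss}
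Suppose that $\|S(t)f-S(t)g\|\leq\|f-g\|$ for all $t\geq 0$ and $f,g\in E$.
Then, $A$ is m-dissipative, i.e., $\id-\lambda A\colon D(A)\to E$ is bijective
with a non-expansive inverse for every $\lambda>0$.
\end{corollary}
\begin{proof}
Since $\beta(r,a)=r$, condition~\eqref{eq:rho} holds with
$\lambda_0:=1/\log 36$ for every $r>0$. Hence, $\id-\lambda A$ is bijective for
$\lambda\leq\lambda_0$. The estimate
$\|R_hf-R_hg\|\leq\theta\|R_hf-R_hg\|+(1-\theta)\|f-g\|$ shows that $R_h$ is
non-expansive, and so is the limit $R(\lambda)$. For $\lambda>\lambda_0$ and
$\alpha:=\lambda_0/\lambda$, equation~\eqref{eq:res} is equivalent to
$u=R(\lambda_0)(\alpha f+(1-\alpha)u)$, and Banach's fixed point theorem gives
the claim.
\end{proof}

\section{Exponential formula, comparison and uniqueness}

A sequence $(\lambda_n,k_n)_{n\in\N}\subset(0,\infty)\times\N_0$ is called a
discretization of $t\geq 0$ if $\lambda_n\to 0$ and $k_n\lambda_n\to t$. In
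statements about limits, we ignore finitely many terms that may be undefined.
For given $\lambda>0$, let $(N_s)_{s\geq 0}$ be a Poisson process with
intensity $1/\lambda$. The weights $\pi_j(s):=\P(N_s=j)$ satisfy
\begin{equation} \label{eq:poisson}
 \lambda\pi_j'=\pi_{j-1}-\pi_j \quad\mbox{for all } j\in\N_0,
 \quad\mbox{where } \pi_{-1}:=0.
\end{equation}
The $n$-th jump time $\tau_n$ has density $\pi_{n-1}/\lambda$, mean $n\lambda$
and variance $n\lambda^2$. We will use that a continuous real function is
non-decreasing if its lower right Dini derivative $D_+$ is non-negative.

\subsection{Bounds for the powers of the resolvent}

In the linear case, $R(\lambda)^nf$ equals $\E[S(\tau_n)f]$, which is the basis
of the Post--Widder formula. For convex semigroups, a truncated version of this
identity survives as an inequality.

\begin{lemma} \label{lem:upper}
Let $S$ be a convex monotone semigroup and $R(\lambda)$ be the resolvent of its
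generator.
\begin{enumerate}
\item For all $r,a>0$, there exist $b,\lambda_0>0$ such that
 $R(\lambda)^n\colon E_r\to E_b$ is defined, convex and monotone for all
 $\lambda\in(0,\lambda_0]$ and $n\in\N_0$ with $n\lambda\leq a$.
\item For every discretization $(\lambda_n,k_n)_{n\in\N}$ of $t\geq 0$, the
 sequence $(R(\lambda_n)^{k_n})_{n\in\N}$ is stable and
 $(R(\lambda_n)^{k_n}f-S(t)f)^+\to 0$ for all $f\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b:=2\beta(r,a+1)+2$, and let $\rho$ and $\lambda_0$ be given by
Theorem~\ref{thm:res} for $r_0:=b$. We set $C:=a\beta(\rho,a+1)$ and decrease
$\lambda_0$ such that $C\lambda_0\leq 1$. Part~(i) is clear for $n=0$. Let
$n\geq 1$ with $n\lambda\leq a$ and assume~(i) for all smaller exponents. Then,
$R(\lambda)^n\colon E_r\to E_\rho$ is defined, convex and monotone, and it
vanishes at zero. Fix $f\in E_r$ and let $u_k:=R(\lambda)^kf$ for
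$0\leq k\leq n$.

For $k\geq 1$, $s\geq 0$ and $h>0$, the monotonicity of the difference
quotients of $S(s)$ yields
\[ \frac{S(s+h)u_k-S(s)u_k}{h}=\frac{S(s)(u_k+hA_hu_k)-S(s)u_k}{h}
   \geq\frac{S(s)u_k-S(s)(u_k-\lambda A_hu_k)}{\lambda}. \]
Let $\ell\in\M$ and $\phi_k(s):=\ell(S(s)u_k)$. Since
$u_k-\lambda A_hu_k\to u_{k-1}$ as $h\downarrow 0$, we obtain
$\lambda D_+\phi_k\geq\phi_k-\phi_{k-1}$. By~\eqref{eq:poisson}, the continuous
function
\[ F(s):=\sum_{j=0}^{n-1}\pi_j(s)\phi_{n-j}(s)
   +\frac{1}{\lambda}\int_0^s\pi_{n-1}(\sigma)\phi_0(\sigma)\,\d\sigma \]
therefore satisfies
\[ \lambda D_+F\geq\sum_{j=0}^{n-1}
   \big(\pi_{j-1}\phi_{n-j}-\pi_j\phi_{n-j-1}\big)+\pi_{n-1}\phi_0=0. \]
Hence, $\ell(u_n)=F(0)\leq F(a+1)$. As $\ell\in\M$ was arbitrary,
\begin{equation} \label{eq:PW}
 R(\lambda)^nf\leq\frac{1}{\lambda}\int_0^{a+1}\pi_{n-1}(s)S(s)f\,\d s+z,
\end{equation}
where $z:=\sum_{j<n}\pi_j(a+1)S(a+1)u_{n-j}$. By Chebyshev's inequality,
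\[ \|z\|\leq\P(\tau_n>a+1)\beta(\rho,a+1)
   \leq n\lambda^2\beta(\rho,a+1)\leq C\lambda\leq 1. \]
Now,~\eqref{eq:two} gives $\|R(\lambda)^nf\|\leq b$, which completes the
induction.

To prove~(ii), we choose $a>t$. Stability follows from~(i), \eqref{eq:PW},
\eqref{eq:two}, \eqref{eq:equi} and $\|z\|\leq C\lambda$. Along the
discretization, $\tau_{k_n}$ converges to $t$ in probability, so that the
right-hand side of~\eqref{eq:PW} converges to $S(t)f$. Indices with $k_n=0$ are
harmless, since they occur infinitely often only if $t=0$.
\end{proof}

For the lower bound, we average the resolvent iterates with Poisson weights, a
device known from Chernoff's $\sqrt{n}$-lemma~\cite{Chernoff}.

\begin{lemma} \label{lem:lower}
Let $S$ and $T$ be convex monotone semigroups. Let $B$ be the generator of~$T$
and $R(\lambda)$ be the resolvent of $B$. Assume that $(u,Bu)\in\GS$ for all
$u\in D(B)$. Then, for every $f\in D(B)$ and every discretization
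$(\lambda_n,k_n)_{n\in\N}$ of $t\geq 0$,
\[ \big\|\big(S(t)f-R(\lambda_n)^{k_n}f\big)^+\big\|\to 0. \]
\end{lemma}
\begin{proof}
First, let $\lambda$ be small and $n\lambda\leq t+1$. For $0\leq k\leq n$, we
define $u_k:=R(\lambda)^kf$ and $g_k:=Bu_k$. Theorem~\ref{thm:res}(i) gives
$R(\lambda)(f-\lambda Bf)=f$ and thus
\[ \lambda g_k=u_k-u_{k-1}=R(\lambda)^kf-R(\lambda)^k(f-\lambda Bf)
   \quad\mbox{for } k\geq 1. \]
By Lemma~\ref{lem:upper}(i) and Lemma~\ref{lem:lip}, there is $b>0$,
independent of $\lambda$ and $n$, such that all $u_k$ and $g_k$ lie in $E_b$.
Let $L$ be a Lipschitz constant on $E_{2b}$ for all $S(s)$ with $s\leq t$.

Second, we consider the finite convex combinations
\[ w(s):=\E\big[u_{(n-N_s)^+}\big]=f+\sum_{j=0}^{n-1}\pi_j(s)(u_{n-j}-f)
   \quad\mbox{and}\quad g(s):=\E\big[g_{(n-N_s)^+}\big]. \]
Both are smooth in norm, and~\eqref{eq:poisson} implies
\[ w'(s)=-\sum_{j=0}^{n-1}\pi_j(s)g_{n-j}=-g(s)+\P(N_s\geq n)g_0. \]
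Let $A_h$ be the difference quotients of $S$. By assumption,
$z_h:=\sum_{k=0}^n(A_hu_k-g_k)^+\to 0$ as $h\downarrow 0$. The convexity of
$S(h)$ yields
\[ S(h)w(s+h)\leq w(s+h)+h\big(g(s+h)+z_h\big)=:w(s)+hy_h, \]
where $y_h\to w'(s)+g(s)=\P(N_s\geq n)g_0$. We apply $S(s)$ and
use~\eqref{eq:conv} to get
\[ \frac{S(s+h)w(s+h)-S(s)w(s)}{h}\leq S(s)(w(s)+y_h)-S(s)w(s)
   \quad\mbox{for } h\in(0,1]. \]
Hence, for $\ell\in\M$, the continuous function $v(s):=\ell(S(s)w(s))$
satisfies $D_+(-v)(s)\geq-Lb\,\P(N_s\geq n)$ on $[0,t)$. As $w(0)=u_n$, it
follows that
\[ \ell\big(S(t)w(t)-u_n\big)\leq Lb\int_0^t\P(N_s\geq n)\,\d s
   =Lb\lambda\E\big[(N_t-n)^+\big]. \]

Third, $\|u_k-f\|\leq bk\lambda$ implies
$\|S(t)w(t)-S(t)f\|\leq Lb\lambda\E[(n-N_t)^+]$. Since $N_t$ has mean and
variance $t/\lambda$, we conclude from~\eqref{eq:HB} that
\[ \|(S(t)f-u_n)^+\|\leq Lb\lambda\E|N_t-n|
   \leq Lb\big(|t-n\lambda|+\sqrt{t\lambda}\big). \qedhere \]
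\end{proof}

\subsection{Comparison and uniqueness}

\begin{theorem} \label{thm:exp}
Let $S$ be a convex monotone semigroup with generator $A$ and resolvent
$R(\lambda)$. Then, $D(A)$ is dense in $E$ and
\[ S(t)f=\lim_{n\to\infty}R(\lambda_n)^{k_n}f_n \]
for every discretization $(\lambda_n,k_n)_{n\in\N}$ of $t\geq 0$ and every
sequence $f_n\to f$ in $E$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:upper}(ii) with $k_n=1$ gives $(R(\lambda)f-f)^+\to 0$ as
$\lambda\downarrow 0$ for all $f\in E$. By~\eqref{eq:two} for
$\Phi=R(\lambda)-\id$, we obtain $R(\lambda)f\to f$. Hence, $D(A)$ is dense.
Lemma~\ref{lem:upper}(ii) and Lemma~\ref{lem:lower} with $T=S$ show that
$R(\lambda_n)^{k_n}f\to S(t)f$ for all $f\in D(A)$. Since
$(R(\lambda_n)^{k_n})_{n\in\N}$ is stable, the general case follows from
Lemma~\ref{lem:stable} and~\ref{S4}.
\end{proof}

\begin{theorem} \label{thm:comp}
Let $S$ and $T$ be convex monotone semigroups with generators $A$ and~$B$.
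Then, the following statements are equivalent:
\begin{enumerate}
\item $S(t)f\leq T(t)f$ for all $t\geq 0$ and $f\in E$.
\item $(f,Bf)\in\GS$ for all $f\in D(B)$.
\end{enumerate}
For $E=\Ck$, they are also equivalent to
\begin{enumerate}[resume]
\item $D(B)\subset\LS$ and $\AG^+f\leq Bf$ for all $f\in D(B)$.
\end{enumerate}
Furthermore, if $D(B)\subset D(A)$ and $Af=Bf$ for all $f\in D(B)$, then $S=T$.
\end{theorem}
\begin{proof}
If~(i) holds, then $(A_hf-Bf)^+\leq|\frac{T(h)f-f}{h}-Bf|\to 0$ for all
$f\in D(B)$. If~(ii) holds, Lemma~\ref{lem:lower} and Theorem~\ref{thm:exp}
for $T$ give $S(t)f\leq T(t)f$ for all $f\in D(B)$. This extends to $E$ by
density and~\ref{S4}. The equivalence of~(ii) and~(iii) is~\eqref{eq:GS}.

Finally, let $A$ extend $B$. Let $r>0$ and take $\rho$ from
Theorem~\ref{thm:res} for $B$ and the radius~$r$. For $f\in E_r$ and small
$\lambda$, the resolvent of $B$ provides a solution of $u-\lambda Au=f$
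in~$E_\rho$. By Theorem~\ref{thm:res} for $A$ and the radius $\rho$, both
resolvents agree on $E_r$ for small~$\lambda$. Lemma~\ref{lem:upper}(i) and
Theorem~\ref{thm:exp} now imply $S=T$.
\end{proof}

\begin{remark}
If the invariant set $\D$ in~\cite[Theorem~3.7]{BDKN} contains $D(B)$, as the
Lipschitz set $\mathcal{L}_T$ does, then Theorem~\ref{thm:comp} has a weaker
hypothesis and a stronger conclusion. Moreover, condition~(iii) is necessary,
so it holds whenever any criterion yields $S\leq T$. For small invariant sets,
the result in~\cite{BDKN} also compares individual orbits of semigroups that
are not ordered. We make no claim about that situation.
\end{remark}

\begin{remark}
Envelopes of families of positive linear semigroups are sublinear and monotone.
Whenever such an envelope is a $C_0$-semigroup on a Banach lattice, its norm
generator is norm densely defined by Remark~\ref{rem:def} and
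Theorem~\ref{thm:exp}. Hence, these envelopes cannot provide the
counterexamples suggested in~\cite{DKN21}. The question remains open for convex
$C_0$-semigroups that are not covered by Definition~\ref{def:S}.
\end{remark}

\section{Existence and approximation of the $\Gamma$-generator}

On $\Ck$, the resolvent also allows us to compute the $\Gamma$-generator
from $A$.

\begin{theorem} \label{thm:gamma}
Let $S$ be a convex monotone semigroup on $\Ck$. Then, $D(\AG)=\LS$. Moreover,
for every $f\in\LS$, there is a sequence $(f_n)_{n\in\N}\subset D(A)$ with
$f_n\to f$ such that $(Af_n)_{n\in\N}$ is bounded above and
$\AG f=\Glim_{n\to\infty}Af_n$.
\end{theorem}
\begin{proof}
First, let $f\in\LS$ and $s_n\in(0,1]$ with $s_n\to 0$. If $g\in\Ck$ dominates
$\Glimsup_nA_{s_n}f$, then $g\vee A_{s_n}f\to g$ by~\ref{G1}.
Lemma~\ref{lem:closed} and~\eqref{eq:GS} imply $\AG^+f\leq g$. By~\ref{G2}, we
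get $\AG^+f\leq\Glimsup_nA_{s_n}f$, and the reverse inequality holds by
definition. This applies to every subsequence, so that~\ref{G3} yields
$f\in D(\AG)$.

Second, we use~\ref{G2} to choose $g_n\in\Ck$ decreasing to $\AG f$, and we
choose $\lambda_n\downarrow 0$ with $\lambda_n\|g_n\|\to 0$. By
Theorem~\ref{thm:exp}, we have $f_n:=R(\lambda_n)(f-\lambda_ng_n)\to f$. Since
$(f,g_n)\in\GS$, Theorem~\ref{thm:res}(iii) gives $f_n\leq f$ for large $n$ and
therefore
\[ Af_n=\frac{f_n-f}{\lambda_n}+g_n\leq g_n. \]
Hence, $(Af_n)_{n\in\N}$ is bounded above and
$\Glimsup_nAf_n\leq\inf_mg_m=\AG f$. By~\cite[Theorem~4.2]{BDKN}, the inequality
$\AG^+f\leq\Glimsup_n\AG^+f_n$ holds for every sequence $f_n\to f$ in $\LS$ for
which $(\AG^+f_n)_{n\in\N}$ is bounded above. Both estimates apply to every
subsequence, and~\ref{G3} completes the proof.
\end{proof}

\section{Characterization of generators}

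The next theorem is the convex counterpart of the Hille--Yosida theorem in its
general form, where contractivity is replaced by bounds on all powers of the
resolvent.

\begin{theorem} \label{thm:HY}
An operator $A\colon D(A)\subset E\to E$ is the generator of a convex monotone
semigroup if and only if it has the following properties:
\begin{enumerate}[label={\rm(A\arabic*)}]
\item \label{A1} $D(A)$ is dense in $E$.
\item \label{A2} For every $r>0$, there exist $\rho\geq r$ and $\lambda_0>0$
 such that, for all $\lambda\in(0,\lambda_0]$ and $f\in E_r$,
 equation~\eqref{eq:res} has exactly one solution $R(\lambda)f$ in
 $D(A)\cap E_\rho$, and $R(\lambda)$ is convex and monotone on $E_r$.
\item \label{A3} For all $r,a>0$, there exist $b,\lambda_0>0$ such that
 $R(\lambda)^n$ is defined on $E_r$ with values in $E_b$ for all
 $\lambda\in(0,\lambda_0]$ and $n\in\N_0$ with $n\lambda\leq a$.
\item \label{A4} $R(\lambda_n)^{k_n}f_n\to 0$ for every discretization
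 $(\lambda_n,k_n)_{n\in\N}$ of any $t\geq 0$ and every sequence $f_n\to 0$.
\end{enumerate}
In this case, the semigroup is unique and given by Theorem~\ref{thm:exp}.
\end{theorem}

The proof relies on an estimate of Crandall--Liggett type. The binomial weights
are those of~\cite{CL}. Without contractivity, their recursion for the norms is
not available, and we use Jensen's inequality from both sides instead.

\begin{lemma} \label{lem:CL}
Assume~\ref{A2} and~\ref{A3}. For every $f\in D(A)$ and $a>0$, there exist
$C,\lambda_0>0$ with
\[ \|R(\lambda)^nf-R(\mu)^mf\|
   \leq C\big(|n\lambda-m\mu|+\sqrt{m\mu\lambda}\big) \]
for all $0<\mu\leq\lambda\leq\lambda_0$ and $m,n\in\N_0$ with
$n\lambda,m\mu\leq a$.
\end{lemma}
\begin{proof}
First, we fix the constants. Take $b$ from~\ref{A3} for
$r:=\|f\|+\|Af\|+1$, so that $b\geq r$, and take $\rho$ from~\ref{A2} for the
radius $b$. By~\ref{A2}, \ref{A3} and Lemma~\ref{lem:lip}, there exist $L$ and
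$\lambda_0\leq a\wedge 1$, admissible for both choices, such that
$R(\lambda)^k$ is convex, monotone and $L$-Lipschitz on $E_\rho$ whenever
$\lambda\leq\lambda_0$ and $k\lambda\leq a$. Let $c:=L\|Af\|$, $J:=R(\mu)$ and
$\alpha:=\mu/\lambda$. For $0\leq k\leq n$, we define
\[ u_k:=R(\lambda)^kf\in E_b \quad\mbox{and}\quad
   v_k:=(1-\alpha)u_k+\alpha u_{(k-1)^+}\in E_b. \]
For $k\geq 1$, we have $v_k=u_k-\mu Au_k$ and thus $Jv_k=u_k$ by the uniqueness
in~\ref{A2}. In the same way, $R(\lambda)(f-\lambda Af)=f=J(f-\mu Af)$. This
implies
\[ \|u_k-u_{k-1}\|\leq c\lambda \quad\mbox{and}\quad \|Jv_0-u_0\|\leq c\mu. \]

Second, let $Y_j$ count the successes among the first $j$ of a sequence of
independent trials with success probability $\alpha$. For $0\leq j\leq m$, we
set
\[ Z_j:=(n-Y_j)^+, \quad x_j:=J^j\E[u_{Z_j}] \quad\mbox{and}\quad
   y_j:=\E[J^ju_{Z_j}]. \]
Then, $x_0=y_0=u_n$. Let $j<m$. Conditioning on $Z_j$ and using convexity and
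monotonicity, we obtain
\[ x_{j+1}=J^jJ\,\E[v_{Z_j}]\leq J^j\E[Jv_{Z_j}] \quad\mbox{and}\quad
   y_{j+1}\geq\E[J^jJv_{Z_j}]. \]
Since $Jv_{Z_j}=u_{Z_j}$ unless $Y_j\geq n$, both $\|(x_{j+1}-x_j)^+\|$ and
$\|(y_j-y_{j+1})^+\|$ are at most $Lc\mu\,\P(Y_j\geq n)$. We sum over $j$ and
use $\alpha\sum_{j<m}\P(Y_j\geq n)=\E[(Y_m-n)^+]$ to get
\[ \max\big\{\|(x_m-u_n)^+\|,\|(u_n-y_m)^+\|\big\}
   \leq Lc\lambda\E[(Y_m-n)^+]. \]
Moreover, $x_m$ and $y_m$ have distance at most $Lc\lambda\E[Z_m]$ from
$J^mf$. Hence,
\[ \|u_n-J^mf\|\leq 2Lc\lambda\E|Y_m-n|
   \leq 2Lc\big(|n\lambda-m\mu|+\sqrt{m\mu\lambda}\big), \]
because $Y_m$ has mean $m\alpha$ and variance at most $m\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HY}]
Necessity and uniqueness follow from Theorem~\ref{thm:res},
Lemma~\ref{lem:upper} and Theorem~\ref{thm:exp}. Now,
assume~\ref{A1}--\ref{A4}.

First, we construct the semigroup. Let $(\lambda_n,k_n)_{n\in\N}$ be a
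discretization of $t$. The sequence $(R(\lambda_n)^{k_n})_{n\in\N}$ is stable
by~\ref{A2}--\ref{A4}, and it converges on $D(A)$ by Lemma~\ref{lem:CL}.
By~\ref{A1} and Lemma~\ref{lem:stable}, the limit
\begin{equation} \label{eq:defS}
 S(t)f:=\lim_{n\to\infty}R(\lambda_n)^{k_n}f_n
\end{equation}
exists whenever $f_n\to f$. Interlacing sequences shows that it only depends on
$t$ and~$f$. Conditions~\ref{S1} and~\ref{S3} follow from~\ref{A2}--\ref{A4},
and $k_n=0$ gives $S(0)=\id$. If $(\lambda_n,l_n)_{n\in\N}$ is a discretization
of $s$, then~\eqref{eq:defS} with $f_n:=R(\lambda_n)^{l_n}f\to S(s)f$ yields
$S(t)S(s)f=S(t+s)f$. To verify~\ref{S4}, let $t_n\to t$, $f_n\to f$ and
$p\in\p$. For each $n$, there are $\lambda_n\leq\frac1n$ and $k_n\in\N_0$ with
\[ |k_n\lambda_n-t_n|\leq\tfrac1n \quad\mbox{and}\quad
   p\big(R(\lambda_n)^{k_n}f_n-S(t_n)f_n\big)\leq\tfrac1n. \]
This is a discretization of $t$, so that $p(S(t_n)f_n-S(t)f)\to 0$
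by~\eqref{eq:defS}. The sequence $(S(t_n)f_n)_{n\in\N}$ is bounded by~\ref{S3}.

Second, we show that the generator $\tilde{A}$ of $S$ extends $A$. Let
$f\in D(A)$, $g:=Af$, $t>0$ and $J:=R(\frac{t}{n})$ for large $n$. For
$1\leq j\leq n$, we have $J^{j-1}f=J^j(f-\frac{t}{n}g)$, and~\eqref{eq:conv}
with $h=-\frac{t}{n}$ implies
\[ \tfrac{t}{n}\big(J^jf-J^j(f-g)\big)\leq J^jf-J^{j-1}f
   \leq\tfrac{t}{n}\big(J^j(f+g)-J^jf\big). \]
We sum over $j$, apply $\ell\in\M$ and let $n\to\infty$. By~\ref{A3},
\eqref{eq:defS} and dominated convergence, we arrive at~\eqref{eq:sandwich}.
Hence, $f\in D(\tilde{A})$ and $\tilde{A}f=g$.

Third, let $v\in D(\tilde{A})$ and take $\rho$ from~\ref{A2} for
$r:=\|v\|+\|\tilde{A}v\|+1$. For small $\lambda$, the element
$u:=R(\lambda)(v-\lambda\tilde{A}v)\in D(A)\cap E_\rho$ satisfies
$u-\lambda\tilde{A}u=v-\lambda\tilde{A}v$. Theorem~\ref{thm:res} for
$\tilde{A}$ and the radius $\rho$ gives $u=v$ if $\lambda$ is small enough.
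Thus, $\tilde{A}=A$.
\end{proof}

Choosing $\lambda=t/n$ and $\mu=t/m$ in Lemma~\ref{lem:CL} and letting
$m\to\infty$, we also obtain a convergence rate in norm.

\begin{corollary}
Let $S$ be a convex monotone semigroup with generator $A$. For every
$f\in D(A)$ and $a>0$, there exist $C\geq 0$ and $n_0\in\N$ with
\[ \big\|S(t)f-R\big(\tfrac{t}{n}\big)^nf\big\|\leq\frac{Ct}{\sqrt{n}}
   \quad\mbox{for all } t\in(0,a] \mbox{ and } n\geq n_0. \]
\end{corollary}

\section{Examples} \label{sec:ex}

\subsection{The uncertain shift semigroup}

Let $E:=\BUC(\R)$ with norm convergence and
$(S(t)f)(x):=\sup_{|y|\leq t}f(x+y)$, see~\cite{DKN23}. Every $v\in E$ with
$v'\in E$ belongs to $D(A)$ and satisfies $Av=|v'|$. For $\lambda>0$, we define
\[ f(x):=1-e^{-x^2}, \quad \psi(x):=\int_0^\infty e^{-s}f(x+\lambda s)\,\d s
   \quad\mbox{and}\quad u(x):=\psi(|x|). \]
The function $\psi$ is increasing on $[0,\infty)$, has bounded derivatives and
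solves $\psi-\lambda\psi'=f$. Hence, $S(t)u=\psi(|\cdot|+t)$, so that
$u\in D(A)$ and $u-\lambda Au=f$. By Corollary~\ref{cor:mdiss}, there is no
other solution. Since $\psi'(0)>0$, the function $u$ has a kink at zero. Thus,
the range condition fails for the differential operator $v\mapsto|v'|$ on
$\{v\in E\colon v'\in E\}$, while it holds for the generator.

\subsection{A resolvent that is only locally defined}

Let $E:=\R$. We define $S(t)x:=(1+x)^{e^t}-1$ for $x\geq 0$ and $S(t)x:=x$ for
$x<0$. This is a convex monotone semigroup with generator
$Ax=(1+x^+)\log(1+x^+)$. For every $\lambda>0$, the function $x-\lambda Ax$
tends to $-\infty$ as $|x|\to\infty$, so it is neither injective nor
surjective. Hence, the restrictions to balls in Theorem~\ref{thm:res}
and~\ref{A2} cannot be removed.

\subsection{Monotone semigroups without convexity}

We use a classical singular function, see~\cite{Salem}. Let $\nu$ be the
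$1$-periodic measure on $\R$ with $\nu([0,1))=1$ for which the left half of
every dyadic interval of length at most one carries a third of the mass of
that interval. Its distribution function $F$ with $F(0)=0$ is an increasing
homeomorphism of $\R$. Suppose that $F$ has a one-sided derivative
$c\in(0,\infty)$ at some point $y$. A dyadic interval of length $2^{-n}$ on
that side of $y$ and within distance $2^{-n}$ then has mass
$c2^{-n}+o(2^{-n})$, and its left half has mass $c2^{-n-1}+o(2^{-n})$. This
contradicts the choice of $\nu$. Hence, all finite one-sided derivatives of $F$
vanish.

On $E:=\R$, let $S(t)x:=F(e^tF^{-1}(x))$ and $T(t):=S(2t)$. Both families
satisfy Definition~\ref{def:S} except for convexity. Their generators have the
same domain, which is dense because $F$ is differentiable almost everywhere,
and both vanish on it. Nevertheless, $S\neq T$.

\appendix

\section{Estimates for convex operators} \label{app}

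The first lemma is standard, compare~\cite[Appendix~B]{BDKN}.

\begin{lemma} \label{lem:lip}
Let $d\geq 2r>0$ and $\Phi\colon E_{r+d}\to E_b$ be convex. Then,
\[ \|\Phi f-\Phi g\|\leq\frac{4b}{d}\|f-g\| \quad\mbox{for all } f,g\in E_r. \]
\end{lemma}
\begin{proof}
Let $f\neq g$ and $\delta:=\|f-g\|/d\in(0,1]$. By~\eqref{eq:conv},
\begin{equation} \label{eq:delta}
 \Phi f-\Phi g\leq\delta\Big(\Phi\Big(g+\frac{f-g}{\delta}\Big)-\Phi g\Big).
\end{equation}
Hence, $\|(\Phi f-\Phi g)^+\|\leq 2b\delta$. Exchanging $f$ and $g$ gives the
claim.
\end{proof}

In the following, the arguments of the operators belong either to $E$ or to
$E\times E$, where the latter carries the maximum norm and componentwise
convergence. A sequence $(\Phi_n)_{n\in\N}$ of partially defined operators with
values in $E$ is called stable if
\begin{itemize}
\item for every ball, there exist $b\geq 0$ and $n_0\in\N$ such that, for all
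 $n\geq n_0$, the operator $\Phi_n$ is defined and convex on this ball and maps
 it into $E_b$,
\item $f_n\to 0$ implies $\Phi_nf_n\to 0$.
\end{itemize}

\begin{lemma} \label{lem:stable}
The following statements hold:
\begin{enumerate}
\item If $(\Phi_n)_{n\in\N}$ is stable, then $\Phi_nf_n-\Phi_ng_n\to 0$ for all
 bounded sequences with $f_n-g_n\to 0$.
\item Let $\Phi_n\colon E_r\to E_b$ be operators with
 $\Phi_nf_n-\Phi_ng_n\to 0$ for all sequences in $E_r$ with $f_n-g_n\to 0$. Let
 $f^j\to f$ in $E_r$ such that $\Phi f^j:=\lim_n\Phi_nf^j$ exists for all $j$.
 Then, $\Phi f:=\lim_n\Phi_nf$ exists and $\Phi f^j\to\Phi f$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, let $\delta\in(0,1]$. For large $n$, inequality~\eqref{eq:delta} and
convexity imply
\[ \Phi_nf_n-\Phi_ng_n\leq\delta\Big(\frac12\Phi_n(2g_n)-\Phi_ng_n\Big)
   +\frac{\delta}{2}\Phi_n\Big(\frac{2(f_n-g_n)}{\delta}\Big). \]
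The first term has norm at most $C\delta$ with $C$ independent of $\delta$, and
the second one converges to zero. Hence, $(\Phi_nf_n-\Phi_ng_n)^+\to 0$, and
part~(i) follows by symmetry.

Second, let $p\in\p$. We claim that
$\epsilon_j:=\limsup_np(\Phi_nf^j-\Phi_nf)\to 0$. Otherwise, there are
$\epsilon>0$ and strictly increasing sequences $(j_k)_{k\in\N}$ and
$(n_k)_{k\in\N}$ with $p(\Phi_{n_k}f^{j_k}-\Phi_{n_k}f)>\epsilon$. This
contradicts the assumption if we choose $g_n:=f$, $f_{n_k}:=f^{j_k}$ and
$f_n:=f$ for all other $n$. Since
$\limsup_{m,n}p(\Phi_nf-\Phi_mf)\leq 2\epsilon_j$ for all $j$, the bounded
sequence $(\Phi_nf)_{n\in\N}$ is Cauchy for each $p\in\p$. Its limit satisfies
$p(\Phi f^j-\Phi f)=\epsilon_j\to 0$.
\end{proof}

\end{document}
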